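\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks[1]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand*{\bar}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Irreducibility of Well-Poised Gaussian Hypergeometric Series]{The Irreducible Constituents of Well-Poised Gaussian Hypergeometric Series of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we find the irreducible constituents of the Galois representation attached to the finite field hypergeometric function ${}_nF_{n-1}(\phi,\dotsc,\phi;\varepsilon,\dotsc,\varepsilon\,|\,1)$. Apart from an explicit character, there are exactly two when $n\geq 6$ is even and exactly one when $n\geq 3$ is odd. We also treat the argument $-1$ for odd $n$. It follows that the modular evaluations of Ahlgren--Ono and Frechette--Ono--Papanikolas have no counterpart in higher order, that each constituent is potentially cuspidal automorphic, and that motives unramified outside $2$ with full orthogonal monodromy exist in every rank $r\geq 3$.
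\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec_Intro}

The purpose of this paper is to determine, in every order, how the basic well-poised hypergeometric function over finite fields breaks into irreducible pieces. McCarthy \cite{Mc} developed finite field versions of Whipple's well-poised transformations with a view to the relations between such functions and modular forms. Each of those relations expresses a decomposition of a Galois representation, and we show that in our family there are no decompositions beyond the one forced by the well-poised symmetry.

Let $p$ be an odd prime, let $\varepsilon$ and $\phi$ be the trivial and quadratic characters of $\F_p^*$, and let $g(\chi)$ be the Gauss sum. In the notation of \cite{Mc}, for $n\geq 3$ and $t=\pm1$ we put
\begin{equation*}
F_n(t)_p:={}_{n}F_{n-1}\biggl(\begin{array}{cccc}\phi,&\phi,&\dotsc,&\phi\\ &\varepsilon,&\dotsc,&\varepsilon\end{array}\Big|\;t\biggr)_p^{\star}
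=\frac{(-1)^{n-1}}{p-1}\sum_{\chi}\left(\frac{g(\phi\chi)g(\bar\chi)}{g(\phi)}\right)^{n}\chi((-1)^nt).
\end{equation*}
The value $F_3(1)_p$ is the $p$th coefficient of $\eta^6(4z)$ \cite{A}. Let $\gamma_4(p)$ and $\gamma_6(p)$ be the $p$th coefficients of the newforms on $\Gamma_0(8)$ of weights $4$ and $6$.

\begin{theorem}[Ahlgren and Ono \cite{AO}]\label{thm_AO}
$F_4(1)_p=\gamma_4(p)+p$.
\end{theorem}

\begin{theorem}[Frechette, Ono and Papanikolas \cite{FOP}]\label{thm_FOP}
$F_6(1)_p=\gamma_6(p)+p\,\gamma_4(p)+\phi(-1)p^2$.
\end{theorem}

\noindent Li, Long and Tu \cite{LLT} explained Theorem \ref{thm_FOP} through Whipple's ${}_7F_6$ formula, and McCarthy and Papanikolas \cite{MP} related $F_4(-1)_p$ to a Siegel eigenform.

For general $n$, the work of Katz \cite{Ka} gives a compatible system $V=V_n(t)$ of representations of $G_\Q$, pure of weight $n-1$ and unramified outside $2$, with
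\begin{equation}\label{for_trace}
F_n(t)_p=\Tr(\mathrm{Frob}_p\,|\,V)+
\begin{cases}
\phi(-1)^{n/2}\,p^{n/2-1}&\textup{if $t=1$ and $n$ is even,}\\
0&\textup{otherwise.}
\end{cases}
\end{equation}
When $t=(-1)^n$ the well-poised symmetry splits $V$ as $V^+\oplus V^-$. Roberts and Rodriguez Villegas \cite[\S 9]{RRV} call the motives at $t=1$ \emph{special}, and the two summands \emph{semi}, hypergeometric motives. As they point out, these motives do not move in families. So the usual proof of irreducibility, by geometric monodromy and specialization, is not available. A single case can be examined by computing Frobenius polynomials, as Roberts \cite{R} did for $n=16$, but we know of no earlier irreducibility result for infinitely many $n$.

Our main result is the following. From now on $V$ and $V^\pm$ denote the $2$-adic members of the systems, with coefficients in $\bar\Q_2$.

\begin{theorem}\label{thm_main}
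Let $n\geq 3$.
\begin{enumerate}
\item If $n$ is even and $t=1$, then $V^+$ and $V^-$ are irreducible, of dimensions $2\lfloor n/4\rfloor$ and $2\lfloor (n-2)/4\rfloor$, except that $V^-=0$ for $n=4$.
\item If $n$ is odd and $t=1$, then $V$ is irreducible, of dimension $n-1$.
\item If $n$ is odd and $t=-1$, then $V^\pm$ is irreducible, of dimension $(n\pm1)/2$.
\end{enumerate}
In \textup{(2)} and \textup{(3)} the restrictions to $G_{\Q_2}$ are already irreducible.
\end{theorem}

\noindent The first consequence is that the known modular evaluations at $t=1$ are the only ones.

\begin{cor}\label{cor_mod}
Let $n\geq3$. Then $F_n(1)_p$ agrees, for almost all $p$, with a fixed linear combination of terms $p^ka_p(f)$ and $p^k\chi(p)$, with $f$ an elliptic newform and $\chi$ a Dirichlet character, if and only if $n=3$, $4$ or $6$.
\end{cor}

\noindent The next says what replaces them in general.

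\begin{cor}\label{cor_aut}
Over a suitable totally real Galois extension of $\Q$, each irreducible representation in Theorem \ref{thm_main} is attached to a cuspidal automorphic representation of a general linear group. For $(n,t)$ as in that theorem,
\begin{equation*}
\lim_{x\to\infty}\frac1{\pi(x)}\sum_{2<p\leq x}\frac{F_n(t)_p^{\,2}}{p^{n-1}}=
\begin{cases}
2&\textup{if $t=(-1)^n$ and $n\neq4$,}\\
1&\textup{otherwise.}
\end{cases}
\end{equation*}
\end{cor}

\noindent For one of the families we also obtain the monodromy group.

\begin{theorem}\label{thm_full}
For $r\geq3$, the image of $G_\Q$ on $V_{2r-1}(-1)^+$ is Zariski dense in $\mathrm{GO}_r$.
\end{theorem}

The proofs take place at the bad prime $2$. The periods of $V$ are integrals of $\prod(1-u_i)^{-1/2}$. Since the exponent is $2$-adically large, the cohomology concentrates near the critical points of the integrand, as in the method of stationary phase. Inertia distinguishes these points, while the Hodge filtration evaluates at them to a Vandermonde matrix. A proper subspace stable under inertia is then too transverse to the Hodge filtration to come from a subrepresentation. For even $n$ the critical points collide modulo $2$, and we replace them by Artin--Schreier curves.

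Computing the Weil group action on de Rham cohomology from rigid open subsets goes back to Coleman's work on Fermat curves \cite{C}. Our calculations of reductions are modelled on those of Lehr--Matignon \cite{LM} and Chr\'etien--Matignon \cite{CM}.

Section \ref{sec_Rel} recalls the geometry of $V$ and describes its Hodge filtration. Section \ref{sec_Prelim} sets up the $2$-adic tools. The results above are proved in Section \ref{sec_Proofs}, and Section \ref{sec_cr} lists what is left open.

\section{Relationship with Hypergeometric Motives}\label{sec_Rel}

We have $\chi(-1)g(\phi\chi)g(\bar\chi)/g(\phi)=\sum_u\phi(1-u)\bar\chi(u)$, so orthogonality gives
\begin{equation*}
F_n(t)_p=(-1)^{n-1}\sum_{u_1\dotsm u_n=t}\phi\bigl((1-u_1)\dotsm(1-u_n)\bigr).
\end{equation*}
Consider therefore the smooth affine variety
\begin{equation*}
\cX_t:\qquad u_1\dotsm u_n=t,\qquad z^2=(1-u_1)\dotsm(1-u_n)\neq0.
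\end{equation*}
For any double cover, a subscript $\phi$ will denote the part of cohomology on which the covering involution acts by $-1$.

We use the following standard facts (see \cite[Ch.~5, 8]{Ka} and \cite[\S\S5, 9]{RRV}). The groups $H^i_c(\cX_t)_\phi$ vanish for $i\neq n-1$. For $t\neq 0,1$ the remaining group is pure of rank $n$, with $h^{i,n-1-i}=1$ for $0\leq i\leq n-1$. The local monodromy at $t=1$ is a reflection for odd $n$ and a transvection for even $n$. Its invariants are $H_c^{n-1}(\cX_1)_\phi$ and its coinvariants are $H^{n-1}(\cX_1)_\phi$.

Let $V$ be the image of $H_c^{n-1}(\cX_t)_\phi$ in $H^{n-1}(\cX_t)_\phi$. It is the part of weight $n-1$, so it is a quotient of the cohomology of a smooth compactification. It carries a perfect $(-1)^{n-1}$-symmetric pairing. At $t=1$ its Hodge numbers are those above, with the central one ($n$ odd) or central two ($n$ even) replaced by $0$.

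For even $n$, the kernel of $H^{n-1}_c(\cX_1)_\phi\to V$ is a line. It comes from the exceptional divisor $\sum v_i=0$, $z^2=\prod v_i$ over the point $(1,\dotsc,1)$, so its Frobenius eigenvalue is the Jacobi sum $g(\phi)^n/p$. This gives \eqref{for_trace}.

Let $D$ be the de Rham realization of $V$, with Hodge filtration $F^\bullet$. We say that $F^i/F^{i+1}$ has \emph{level} $2i-(n-1)$. Put
\begin{equation*}
\omega=\frac1z\,\frac{du_1}{u_1}\dotsm\frac{du_{n-1}}{u_{n-1}},\qquad \lambda(u)=\frac{u}{1-u},\qquad \kappa(u)=\lambda(u)^2+\lambda(u)=\frac{u}{(1-u)^2}.
\end{equation*}
If $t=(-1)^n$, then $\iota(u,z)=(u_1^{-1},\dotsc,u_n^{-1},z)$ is an involution of $\cX_t$. It gives orthogonal decompositions $V=V^+\oplus V^-$ and $D=D^+\oplus D^-$, labelled so that $\omega\in D^+$. The levels of each summand are symmetric about $0$.

\begin{prop}\label{prop_flag}
Let $J=n-1$ if $t=-1$, and $J=\lfloor(n-3)/2\rfloor$ if $t=1$. For $0\leq j\leq J$ there is $p_j\in\Z[\lambda]$ of degree $j$, with $p_j\equiv(\lambda^2+\lambda)^{\lfloor j/2\rfloor}\pmod 2$, such that the classes $\omega_j=p_j(\lambda(u_n))\,\omega$ have the following properties.
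\begin{enumerate}
\item $\omega_0,\dotsc,\omega_j$ is a basis of $F^{n-1-j}D$.
\item If $t=(-1)^n$, then $\omega_j\in D^+$ for even $j$ and $\omega_j\in D^-$ for odd $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t$ vary and let $\theta=t\,d/dt$ act by the Gauss--Manin connection. Differentiating with $u_1,\dotsc,u_{n-1}$ fixed, we see that $2\theta$ acts on the forms $P(\lambda(u_n))\omega$ by $P\mapsto\lambda P+2(\lambda^2+\lambda)P'$. We define
\begin{equation*}
\omega_{2i}=\bigl(2\theta(2\theta+1)\bigr)^i\omega,\qquad\omega_{2i+1}=(4\theta+1)\,\omega_{2i}.
\end{equation*}
These have the required shape.

The class $\omega$ generates the direct image $\mathcal D$-module, with annihilator $\theta^n-t(\theta+\frac12)^n$ \cite[Ch.~5]{Ka}. So the $\theta^j\omega$ form a basis of $H^{n-1}_{\dR}(\cX_t)_\phi$, where $j\leq n-1$ if $t\neq1$ and $j\leq n-2$ if $t=1$.

Up to a constant, $\int|\omega|^2$ is a value of the $n$-fold multiplicative convolution of $|u|^{1/2}/|1-u|$. This function lies in $L^{n/(n-1)}(\C^*)$, so the integral is finite by Young's inequality. Thus $\omega$ is holomorphic on a smooth compactification and lies in $F^{n-1}$. Griffiths transversality gives $\theta^j\omega\in F^{n-1-j}$, which proves (1) for $t\neq1$.

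The exponents at $t=1$ are $0,1,\dotsc,n-2$ and $n/2-1$. Hence for $j<n/2-1$ the section $\theta^j\omega$ has a monodromy invariant limit, and this lies in $F^{n-1-j}$ of the limit mixed Hodge structure. Its class on $\cX_1$ is the image of that limit under the map from invariants to coinvariants, which is a morphism of mixed Hodge structures \cite{Sa}. Counting dimensions proves (1) for $t=1$.

Finally, near $t=(-1)^n$ the involution $\iota$ extends to the family, covers $t\mapsto1/t$, and sends $\omega$ to $\pm((-1)^nt)^{1/2}\omega$. On the fixed fibre it therefore sends $P(\theta)\omega$ to $\pm P(-\theta-\frac12)\omega$, with a sign independent of $P$. This gives (2).
\end{proof}

\noindent The dimensions in Theorem \ref{thm_main} follow from Proposition \ref{prop_flag} and the symmetry of the levels.

\section{Preliminaries}\label{sec_Prelim}

Let $v$ be the valuation on $\C_2$ with $v(2)=1$. A congruence modulo $\fm$ means that the difference has positive valuation. For functions on a disc or circle, congruences refer to the supremum norm. We call an element of $\bar\Q_2$ \emph{tame} if wild inertia fixes it; the valuation of a nonzero tame element has odd denominator. All de Rham groups now have coefficients in $\C_2$.

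We rely on overconvergent Hyodo--Kato cohomology, due to Gro{\ss}e-Kl\"onne \cite{GK} and Colmez--Nizio{\l} \cite{CN1,CN2} (see also \cite[\S3]{BKV}). Linearizing the Galois action by Frobenius and applying the Hyodo--Kato isomorphism, it takes the following form.

\begin{theorem}[\cite{GK,CN1,CN2}]\label{thm_HK}
Let $K/\Q_2$ be finite and let $U$ be a smooth quasi-compact dagger variety over $K$. The Weil group of $K$ acts linearly on $H^i_{\dR}(U)$, functorially in $U$ and compatibly with finite extensions of $K$.
\begin{enumerate}
\item If $U$ is projective, this is the Weil group representation attached by Fontaine to $H^i_{\textup{\'et}}(U_{\bar K},\Q_2)$.
\item If $U$ is an affinoid with potentially smooth reduction, then $H^i_{\dR}(U)$ is the Monsky--Washnitzer cohomology of the reduction, and inertia acts through its action on the reduction.
\end{enumerate}
\end{theorem}

\noindent We apply this to covers of open polydiscs by exhausting them with affinoids. Since $D$ is a quotient of the cohomology of a compactification, any morphism $U\to\cX_t$ induces an equivariant map $D\to H^{n-1}_{\dR}(U)$.

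A $G_{\Q_2}$-stable subspace $W\subseteq V$ gives a Weil-stable subspace $D(W)\subseteq D$ of the same dimension, and $D(W^\perp)=D(W)^\perp$. By the levels of $W$ we mean those of the induced filtration on $D(W)$. Let $t_N(W)$ be the sum of the Frobenius slopes of $D(W)$. Weak admissibility gives
\begin{equation}\label{for_adm}
\textup{sum of the levels of $W$}=2t_N(W)-(n-1)\dim W.
\end{equation}
\emph{If $W$ is $G_\Q$-stable, both sides are zero.} Indeed $\det W$ is then a finite order character times a power of the cyclotomic character, and purity determines that power.

In what follows $\cO$ is the ring of integers of a finite unramified extension of $\Q_2$.

\begin{prop}\label{prop_quadric}
Let $Q$ be a quadratic form over $\cO$ in $a=(a_1,\dotsc,a_{2d})$ whose Gram determinant is a unit. Let $Z$ be the cover $z_0^2=1+Q(a)$ of the open unit polydisc, and let $\gamma=da_1\dotsm da_{2d}/z_0$.
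\begin{enumerate}
\item Let $R=\cO$ or $\cO[[w]]$, and $f\in R[[a]]$. Modulo forms exact in $a$ we have $f\gamma=c\gamma$, with $c\in f(0)+2R$.
\item The class of $\gamma$ in $H^{2d}_{\dR}(Z)$ is nonzero. The Weil group acts on it by an unramified character of slope $d$.
\end{enumerate}
\end{prop}

\begin{proof}
The anti-invariant exact forms are the sums of the forms
\begin{equation}\label{for_exact}
\bigl(f\,\partial_iQ+2(1+Q)\,\partial_if\bigr)\gamma.
\end{equation}
The $\partial_iQ$ generate the ideal $(a)$. So $f\gamma$ is cohomologous to $(f(0)+2f_1)\gamma$ with $f_1\in R[[a]]$. Iterating this converges $2$-adically and proves (1).

After an unramified extension we may write $Q=\sum_{k=1}^d x_ky_k$. In multi-index notation, define
\begin{equation*}
I(x^iy^j\gamma)=\delta_{ij}\,\frac{i!\,(-2)^{|i|}}{(2d+1)(2d+3)\dotsm(2d+2|i|-1)}.
\end{equation*}
This extends continuously to forms on the open polydisc. Checking on monomials, it kills \eqref{for_exact}. As $I(\gamma)=1$, the class of $\gamma$ is nonzero. It is restricted from the affine quadric, whose $H^{2d}$ is the primitive cohomology of the projective quadric. That is $\Q_2(-d)$ twisted by the discriminant character of $Q$, which is unramified.
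\end{proof}

\begin{prop}\label{prop_disc}
Let $h\in\cO[[w]]^*$, and suppose that $h'$ modulo $2$ vanishes to order $\mu<\infty$. Let $U$ be the cover $y^2=h$ of the open unit disc. Then the forms $w^i\,dw/y$, $0\leq i<\mu$, are a basis of $H^1_{\dR}(U)_\phi$. For $f\in\cO[[w]]$, the coordinates of $f\,dw/y$ lie in $\cO$ and are congruent modulo $2$ to the first $\mu$ coefficients of $f$.
\end{prop}

\begin{proof}
The exact forms are $(h'f+2hf')\,dw/y$. The operator $f\mapsto h'f+2hf'$ is a small perturbation of multiplication by $h'$, both on $\cO[[w]]$ and on closed discs of radius near $1$. The result follows by iterating Weierstrass division.
\end{proof}

The next result is a consequence of the known automorphism group of the curve (see \cite{GV,LM}).

\begin{prop}\label{prop_Heis}
Let $q\geq2$ be a power of $2$. Suppose inertia acts on the curve $Y^2+Y=X^{q+1}$ over $\bar\F_2$, inducing affine maps of $X$ whose multipliers make up $\mu_{q+1}$. Then a wild element $\sigma$ translates $X$ by some $\tau(\sigma)\in\F_{q^2}$, and $\sigma^2$ acts on $H^1$ by the sign $(-1)^{\Tr_{\F_q/\F_2}(\tau(\sigma)^{q+1})}$. If $\tau\neq0$, then $\tau$ is onto, $H^1$ is irreducible of dimension $q$, and $\ker\tau$ is the set of wild elements acting as scalars.
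\end{prop}

\begin{proof}
Translation by $a$ lifts to the curve exactly when $a\in\F_{q^2}$. The lifts are $Y\mapsto Y+\sum_{2^i<q}(a^qX)^{2^i}+b$ with $b^2+b=a^{q+1}$, and their square is $Y\mapsto Y+\Tr(a^{q+1})$. They form an extraspecial group of order $2q^2$, whose centre acts by $-1$ on the $q$-dimensional space $H^1$. So $H^1$ is its faithful irreducible representation. The image of $\tau$ is stable under $\mu_{q+1}$, which generates the field $\F_{q^2}$, so it is either $0$ or $\F_{q^2}$.
\end{proof}

We now restrict to neighbourhoods of the critical points of $\prod(1-u_i)$. For even $n$ let $C$ be the smooth projective curve
\begin{equation}\label{for_C}
y^2=h(x):=\frac{1-x^{1-n}}{1-x}=1+\lambda(x)(1-x^{-n}),
\end{equation}
of genus $n/2-1$. Given a root of unity $x_0$ of odd order with $x_0^n=1$, put $x=x_0(1+w)$. Let $U_{x_0}$ be the part of $C$ over $|w|<1$, and let $H_{x_0}=H^1_{\dR}(U_{x_0})_\phi$. Here $h\in\cO[[w]]^*$. The forms $w^i\,dw/y$ have no residues on $C$, so $H^1_{\dR}(C)\to H_{x_0}$ is onto by Proposition \ref{prop_disc}.

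\begin{prop}\label{prop_local}
Let $P\in\Z[\lambda]$ have degree at most $J$, and write $P\omega$ for $P(\lambda(u_n))\omega$.
\begin{enumerate}
\item Let $n$ be odd, $x^n=t$ and $x\neq1$. There is a linear form $r_x$ on $D$ which defines a quotient representation of the Weil group of $\Q_2(x)$. This quotient has slope $(n-1)/2$, and inertia acts on it by the character $\chi_x$ attached to $\sqrt{1-x}$. If $x\neq-1$, then $r_x(P\omega)\equiv P(\lambda(x))\pmod2$. If $x=-1$ and $j$ is even, then $2^jr_x(\omega_j)$ is a unit.
\item Let $n$ be even and $t=1$. There is a map $r_{x_0}:D\to H_{x_0}$ which is equivariant for the Weil group of $\Q_2(x_0)$, up to an unramified twist of slope $n/2-1$. For some $f\in\cO[[w]]$ independent of $P$,
\begin{equation}\label{for_r}
r_{x_0}(P\omega)=P(\lambda(x^{1-n}))\,(1+2f)\,(1-x)^{n/2-2}x^{-n/2}\,\frac{dx}{y}.
\end{equation}
\end{enumerate}
\end{prop}

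\begin{proof}
In case (1) let $2d+1=n$, $R=\cO$ and $x_0=x$. In case (2) let $2d+1=n-1$, $R=\cO[[w]]$ and $u_n=x^{1-n}$. In both cases put $\nu=(1-x)/x$ and
\begin{equation*}
u_i=x(1-\nu\eta_i),\qquad\textup{so that}\qquad1-u_i=(1-x)(1+\eta_i)\qquad(1\leq i\leq 2d+1).
\end{equation*}
In terms of the elementary symmetric functions of the $\eta_i$, the equation $\prod u_i=t$ becomes $e_1-\nu e_2+\nu^2e_3-\dotsb=0$. This determines $\eta_{2d+1}\in R[[\eta_1,\dotsc,\eta_{2d}]]$, and then
\begin{equation*}
\prod(1+\eta_i)=1+x^{-1}Q_1(\eta)+\dotsb,\qquad Q_1=-\sum_{i\leq j\leq 2d}\eta_i\eta_j.
\end{equation*}
The Gram determinant of $Q_1$ is the unit $2d+1$, so its partial derivatives generate the ideal $(\eta)$. By successive approximation (the Morse lemma) there are coordinates $a$ on $R[[\eta]]$ with $\prod(1+\eta_i)=1+Q(a)$, where $Q=x_0^{-1}Q_1$. Comparing discriminants, $\det(\partial\eta/\partial a)=\pm(x/x_0)^d$ at $a=0$.

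In case (1), putting $z=(1-x)^{n/2}z_0$ maps the twist of $Z$ by $\chi_x$ to $\cX_t$. The form $\omega$ pulls back to a nonzero constant times $f_0\gamma$, with $f_0\in\cO[[a]]$ and $f_0(0)=1$. We take $r_x$ to be the coefficient of $\gamma$ divided by this constant, and apply Proposition \ref{prop_quadric}. If $x\neq-1$, then $1-x$ is a unit and $\lambda(u_n)\in\cO[[a]]$ has constant term $\lambda(x)$. If $x=-1$, then $2\lambda(u_n)$ is a unit of $\cO[[a]]$, and $p_j$ has odd leading coefficient for even $j$. This proves (1).

In case (2), putting $z=(1-x)^{n/2}yz_0$ maps $U^\circ\times Z$ to $\cX_1$, where $U^\circ$ is $U_{x_0}$ with any points over $x=1$ removed. The form $\omega$ pulls back to
\begin{equation*}
\pm(n-1)\,\nu^{2d}\,(x/x_0)^d\,(1-x)^{-n/2}\,\frac{dx}{xy}\wedge f_0\gamma,\qquad f_0\in R[[a]],\quad f_0(0)=1.
\end{equation*}
The function $P(\lambda(u_n))$ depends only on $x$. By Proposition \ref{prop_quadric}(1), $P\omega$ therefore pulls back to a fixed nonzero constant times the class of $\alpha\wedge\gamma$, where $\alpha$ is the right-hand side of \eqref{for_r}. Since $\deg P\leq n/2-2$, we have $\alpha\in\cO[[w]]\,dw/y$.

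The map $\alpha\mapsto\alpha\wedge\gamma$ embeds $H_{x_0}$ in $H^{n-1}_{\dR}(U^\circ\times Z)$. It is equivariant up to the character of $\gamma$, because all these classes come from the product of $C$ with the projective quadric. This proves (2).
\end{proof}

\section{Proofs}\label{sec_Proofs}

We prove Theorem \ref{thm_main} first for odd $n$, then for even $n$ which are not powers of $2$, and then for powers of $2$. The other results follow at the end.

\begin{proof}[Proof of Theorem \ref{thm_main} for odd $n$]
Let $\zeta=\xi^2\neq1$, with $\xi$ a root of unity of odd order. Then
\begin{equation*}
1-\zeta=(1+\xi)^2\left(1-\frac{2\xi}{1+\xi}\right),\qquad1+\zeta=(1+\xi)^2\left(1-\frac{2\xi}{(1+\xi)^2}\right).
\end{equation*}
In the maximal unramified extension of $\Q_2$, the square class of $1-2b$ determines $b$ modulo $2$. Hence $\chi_\zeta$ determines $\lambda(\zeta)$ modulo $2$, and so determines $\zeta$. Likewise $\chi_{-\zeta}$ determines $\kappa(\zeta)$ modulo $2$, and so determines $\{\zeta,\zeta^{-1}\}$. The character $\chi_{-1}$ belongs to $\sqrt2$, so it is not a product of the others, which belong to square roots of units.

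Let $t=1$ and $n=2d+1$. The $2d$ forms $r_x$ are nonzero and have distinct characters, so they are coordinates on $D$. Every inertia-stable subspace is defined by the vanishing of some of them. All slopes equal $d$, so by \eqref{for_adm} the levels of any $G_{\Q_2}$-stable subspace $W$ sum to zero.

Suppose that $0\neq W\neq V$. Passing to $W^\perp$ if necessary, we may assume that $d$ of the $r_x$ vanish on $D(W)$. On the basis $\omega,\lambda\omega,\dotsc,\lambda^{d-1}\omega$ of $F^{d+1}D$, these forms give a matrix which modulo $2$ is an invertible Vandermonde matrix. Thus $D(W)\cap F^{d+1}D=0$, and all levels of $W$ are negative. This is a contradiction.

Let $t=-1$. Choose one $x$ from each pair $\{x,x^{-1}\}$ with $x^n=-1$ and $x\neq-1$. As before, the corresponding $r_x$ are coordinates on $D^-$, and together with $r_{-1}$ they are coordinates on $D^+$. We have
\begin{equation*}
r_x(\omega_{2i})\equiv r_x(\omega_{2i+1})\equiv\kappa(x)^i\pmod2\qquad(x\neq-1).
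\end{equation*}
So any $k$ of the coordinates are independent on the first $k$ of the basis vectors $\omega_j$ of $D^\pm$. This includes the case where $r_{-1}$ is among them, since its row, multiplied by $4^{k-1}$, is congruent to $(0,\dotsc,0,1)$. A nonzero stable subspace of codimension $k>0$ therefore omits the $k$ highest levels. Its levels have negative sum, and this again contradicts \eqref{for_adm}.
\end{proof}

Now let $t=1$ and $n=qm$, with $q\geq2$ a power of $2$ and $m$ odd.

\begin{prop}\label{prop_cluster}
For $x_0\in\mu_m\setminus\{1\}$, the space $H_{x_0}$ is an irreducible representation of inertia of dimension $q$. If $H_{x_0}\cong H_{x_0'}$, then $x_0'=x_0^{\pm1}$.
\end{prop}

\begin{proof}
The dimension is given by \eqref{for_C} and Proposition \ref{prop_disc}. Write $\lambda(x)=\lambda_0+\kappa_0w+\dotsb$, where $\kappa_0=\kappa(x_0)$ is a unit. Choose $\rho$, $\beta$ and $\xi$ with
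\begin{equation*}
\rho^{q+1}=4/\kappa_0,\qquad\beta=1/\rho,\qquad\xi^{q^2}-\xi=\beta.
\end{equation*}
Then $\beta$ is tame, $v(\beta)=-2/(q+1)>-1$ and $v(\xi)=v(\beta)/q^2$.

We first find the reduction. On the disc $v(w)\geq v(\rho\xi)=2(q-1)/q^2$, the function $w^q$ is divisible by $2$, while $w^{q+2}$ and $2w^{q/2+1}$ are divisible by $4$. So there $1-(1+w)^{-n}\equiv2w^{q/2}+w^q\pmod4$, and
\begin{equation*}
\frac{h}{(1+\lambda_0w^{q/2})^2}\equiv1+\kappa_0(w^q+w^{q+1})=1+4(\beta T^q+T^{q+1})\pmod4,\qquad w=\rho T.
\end{equation*}
Write the left-hand side as $1+4\Phi$, and restrict to the subdisc $T=\xi+X$, $|X|\leq1$. Since $v(\xi)<0$, the integral error term in $\Phi$ is constant modulo $\fm$ on this subdisc. Also $1+(q-1)v(\xi)+v(\beta)>0$, so the middle terms of $(\xi+X)^q$ may be dropped. Using $\xi+\beta=\xi^{q^2}$ we get
\begin{equation*}
\Phi-\Phi(0)\equiv X^{q+1}+\xi^qX+(\xi^qX)^q\equiv X^{q+1}+f+f^2\pmod\fm,\qquad f=\sum_{2^i<q}(\xi^qX)^{2^i}.
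\end{equation*}
The constant $c=1+4\Phi(0)$ is $1$ modulo $2$, and $\Phi-\Phi(0)$ has valuation greater than $-1$. Hence
\begin{equation}\label{for_AS}
1+4\Phi=c\,(1+2f)^2\,(1+4\Phi_1),\qquad\Phi_1\equiv X^{q+1}\pmod\fm.
\end{equation}
Putting $(1+2Y)^2=1+4\Phi_1$, the part of $C$ over the subdisc has smooth reduction $Y^2+Y=X^{q+1}$. The $H^1$ of this curve is a quotient of $H^1_{\dR}(C)$, and so of $H_{x_0}$. Both have dimension $q$, so they are equal.

Next, suppose that $v(\xi_1)\geq v(\xi)$ and $\xi_1^{q^2}-\xi_1\equiv\beta_1\pmod\fm$. Substituting $T=\xi_1+X$ in $T^{q^2}-T-\beta_1$ gives $X^{q^2}-X$ modulo $\fm$. So this polynomial has exactly one root congruent to $\xi_1+a$ for each $a\in\F_{q^2}$. We deduce the following.
\begin{quote}
$(*)$ If also $\beta_1$ is tame and $v(\beta_1)=v(\beta)$, then wild inertia does not fix $\xi_1$ modulo $\fm$.
\end{quote}
For otherwise the root congruent to $\xi_1$ would be tame, whereas its valuation $-2/(q^2(q+1))$ has even denominator.

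An element $\sigma$ of inertia sends $\rho$ to $\zeta\rho$, and every $\zeta\in\mu_{q+1}$ occurs. Then $\zeta\sigma(\xi)$ is a root of $T^{q^2}-T-\beta$. So $\sigma$ preserves the subdisc and acts on $X$ with multiplier $\zeta^{-1}$. For wild $\sigma$ the translation is $\tau(\sigma)=\sigma(\xi)-\xi$ modulo $\fm$, and $\tau\neq0$ by $(*)$. Irreducibility follows from Theorem \ref{thm_HK}(2) and Proposition \ref{prop_Heis}.

Finally suppose $H_{x_0}\cong H_{x_0'}$, and use primes for the data of $x_0'$. By Proposition \ref{prop_Heis}, $\ker\tau=\ker\tau'$, so $\tau'=L\circ\tau$ for an additive bijection $L$ of $\F_{q^2}$. Conjugating by inertia shows that $L$ commutes with $\mu_{q+1}$, so $L$ is multiplication by some $b\in\F_{q^2}^*$. Comparing the actions of squares gives $\Tr((ba)^{q+1})=\Tr(a^{q+1})$ for all $a$, and so $b\in\mu_{q+1}$.

Replacing $(\rho',\xi')$ by $(b\rho',\xi'/b)$, we may assume $\tau'=\tau$. Then wild inertia fixes $\xi_1=\xi-\xi'$ modulo $\fm$, and $\xi_1^{q^2}-\xi_1\equiv\beta-\beta'\pmod\fm$. By $(*)$ we have $v(\beta-\beta')>v(\beta)$. Thus $\kappa_0\equiv\kappa_0'\pmod2$, which means that $x_0'=x_0^{\pm1}$.
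\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for even $n$ with $m\geq3$]
Fix a sign and write $\dim V^\pm=2g$, so that $g\leq n/4$. Let $\alpha_0,\dotsc,\alpha_{g-1}$ be those $\omega_j$ which lie in $D^\pm$, in order. They account for the positive levels. Let $\Sigma$ be a set of representatives for $\mu_m\setminus\{1\}$ modulo inversion.

For $x_0\in\Sigma$ we have $x^{1-n}\equiv x\pmod{(2,w^q)}$. By \eqref{for_r} and Proposition \ref{prop_disc}, the reduction of $r_{x_0}(\alpha_i)$ is $\kappa(x)^i$ times a fixed unit of $\bar\F_2[w]/(w^q)$. Modulo $2$ the values $\kappa(x_0)$ are distinct, and $\kappa(x)-\kappa(x_0)$ is a local parameter. A nonzero polynomial in $\kappa$ of degree less than $qk$ cannot have $k$ zeros of order $q$. Hence, for each $\Sigma'\subseteq\Sigma$,
\begin{equation}\label{for_Hermite}
\textup{the $\alpha_i$ with $i<\min(q\,\#\Sigma',\,g)$ have independent images in }\bigoplus_{x_0\in\Sigma'}H_{x_0}.
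\end{equation}
By \eqref{for_Hermite} and Proposition \ref{prop_cluster}, the map $r:D^\pm\to\bigoplus_{\Sigma}H_{x_0}$ is onto. The target has dimension $(n-q)/2$, so $\dim\ker r\leq q/2$.

Let $W\neq0$ be a $G_\Q$-stable subspace of $V^\pm$. By Proposition \ref{prop_cluster}, $r(D(W))$ is the sum of the $H_{x_0}$ with $x_0$ outside some subset $\Sigma'$. Suppose that $\Sigma'$ is not empty, and let $k=\min(q\,\#\Sigma',g)$. By \eqref{for_Hermite}, $W$ omits the $k$ highest levels.

If $k=g$, then all levels of $W$ are negative. If $k<g$, then $V^\pm/W$ contains the $k$ highest levels and has dimension at most $k+q/2<2k$, so by symmetry its levels have positive sum. Both cases contradict the vanishing of \eqref{for_adm}.

Thus $\Sigma'$ is empty, and $\dim W\geq(n-q)/2\geq n/3>g$. The same bound holds for the orthogonal of $W$ in $V^\pm$ unless that is zero. Hence $W=V^\pm$.
\end{proof}

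There remain the powers of $2$, where all the critical points lie in one residue disc. For $n=4$ the levels of $V$ are $\pm3$, so $V$ has no stable line. \emph{We now change notation and write $n=2q$}, with $q\geq4$ a power of $2$. Put
\begin{equation*}
N=q-1,\qquad g=q/2-1,\qquad s=x+x^{-1}-2=1/\kappa(x),\qquad x=1+w.
\end{equation*}
Define $\Psi,A,B\in\Z[s]$ by
\begin{equation*}
\Psi=\sum_{|j|\leq N}x^j,\qquad A=\sum_{|j|\leq g}x^j,\qquad B=x^{-N}(1+x+\dotsb+x^{N})^2.
\end{equation*}
Then $A$ is monic of degree $g$, $B(0)=q^2$, and
\begin{equation}\label{for_AB}
-\Psi=A^2-B,\qquad B\equiv s^N\pmod4,\qquad A^2\equiv1\pmod{(2,s^{q/2})}.
\end{equation}
The first identity follows by comparing coefficients of $x^j$. For the second, $B=\prod_{2^i<q}(s_i+4)$, where $s_0=s$ and $s_{i+1}=s_i(s_i+4)$. For the third, $A\equiv x^{q/2}\pmod{(2,w^{q-1})}$ and $s=w^2/x$.

After multiplying $y$ by $x^{q/2}$, the curve $C$ becomes $y^2=-\Psi$, and \eqref{for_r} for $x_0=1$ becomes
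\begin{equation}\label{for_r1}
r_1(P\omega)=P(\lambda(x^{1-n}))\,(1+2f)\,s^g\,\frac{dx}{xy},\qquad f\in\Z_2[[w]].
\end{equation}
By Proposition \ref{prop_disc}, $\dim H_1=n-2$. So $H_1=H^1_{\dR}(C)=H^1_{\dR}(C^+)\oplus H^1_{\dR}(C^-)$, where
\begin{equation*}
C^+:\ y_+^2=-s(s+4)\Psi(s),\qquad C^-:\ y^2=-\Psi(s)
\end{equation*}
are the quotients of $C$ by the two lifts of $x\mapsto1/x$. They have genus $q/2$ and $g$.

\begin{prop}\label{prop_wild}
$H^1_{\dR}(C^+)$ is an irreducible representation of inertia.
\end{prop}

\begin{proof}
Let $\delta=2/q$. On the circle $v(s)=\delta$, \eqref{for_AB} gives
\begin{equation*}
1+4\Phi:=\frac{-s(s+4)\Psi}{s^2A^2}\equiv1+4\,\frac{1-s^q/4}{s}\pmod4.
\end{equation*}
Let $s_*$ be a root of $(1-s^q/4)^q=s^{2q-1}/4$, and put $b=s_*^q/4$. Comparing valuations, $v(s_*)=\delta$ and $v(1-b)=\delta(q-1)/q$. Choose $\rho$ with $\rho^{q+1}=s_*$ and put $a=(1-b)\rho/s_*$. Then $a^q=b/\rho$ and $v(a\rho)>0$. On the disc $s=s_*(1+\rho X)$, $|X|\leq1$, we find
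\begin{equation*}
\Phi-\Phi(0)\equiv\frac{1-b-b\rho^qX^q}{s_*(1+\rho X)}-\frac{1-b}{s_*}\equiv aX+(aX)^q+X^{q+1}\pmod\fm.
\end{equation*}
As in \eqref{for_AS}, the part of $C^+$ over this disc reduces to $Y^2+Y=X^{q+1}$. This has genus $q/2$, so $C^+$ has potentially good reduction. By uniqueness of the smooth model, the disc is Galois stable. Its radius has valuation $\delta(q+2)/(q+1)$, so the multipliers of inertia on $X$ make up $\mu_{q+1}$.

Suppose that $\tau=0$ in Proposition \ref{prop_Heis}. Then wild inertia acts by $\pm1$. So over some tamely ramified field, a quadratic twist of $C^+$ has a Jacobian with good reduction, and hence has good reduction itself \cite{DM}. Lifting a point of the reduction gives a tame value of $s$ in our disc. This is impossible, as $\delta$ has even denominator. So $\tau\neq0$ and Proposition \ref{prop_Heis} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for $n=2q\geq8$]
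We begin by describing $H^1_{\dR}(C^-)$. Put $u=sA^{-2/N}$, a coordinate on $\Z_2[[s]]$. By \eqref{for_AB},
\begin{equation*}
-\Psi=A^2(1-u^N)(1+4f_1),\qquad f_1\in(2,s)\Z_2[[s]],
\end{equation*}
and $1+4f_1$ has a square root in $1+2\Z_2[[s]]$. So over the open unit disc, $C^-$ is isomorphic over $\Q_2$ to the curve $C_0:y_0^2=1-u^N$. By Proposition \ref{prop_disc}, restriction to this disc identifies $H^1_{\dR}(C^-)$ with $H^1_{\dR}(C_0)$ as representations of the Weil group.

A basis is given by $b_e=u^{e-1}du/y_0$ for $1\leq e\leq N-1$. Putting $y_0=1+2Y$ and $u=-4^{1/N}X$ gives the reduction $Y^2+Y=X^N$. So inertia acts on $b_e$ by $\vartheta^e$, for a tame character $\vartheta$ of order $N$. Frobenius conjugates $\vartheta$ to $\vartheta^2$. Hence every Weil-stable subspace is spanned by the $b_e$ with $e$ in a set $S$ which is stable under doubling modulo $N$. We view each $e$ as a nonconstant binary word of length $\log_2q$. Doubling is then rotation, and $e\leq g$ means that the word starts with $0$.

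Let $\Lambda\subset H_1$ be the $\Z_2$-lattice of Proposition \ref{prop_disc}, and let $\Lambda^-=\bigoplus\Z_2b_e$. The forms $s^{e-1}ds/y$, $1\leq e\leq N-1$, are another basis of $\Lambda^-$. Modulo $2$ they equal $s^e\,dx/(xy)$, and so have distinct even orders $2e<n-2$ in $w$. Thus $\Lambda^-/2$ injects into $\Lambda/2$, and $\Lambda^-$ is saturated in $\Lambda$.

As $\dim D^-=q-2$, Proposition \ref{prop_wild} shows that $r_1(D^-)\subseteq H^1_{\dR}(C^-)$. By \eqref{for_r1}, $r_1(\lambda\omega)$ has odd order $q-3$ modulo $2$, so it does not lie in $H^1_{\dR}(C^-)$. Therefore $D^+$ maps nontrivially to $H^1_{\dR}(C^+)$. Both have dimension $q$, so $V^+$ is irreducible by Proposition \ref{prop_wild}.

We turn to $V^-$. For $1\leq e\leq g$ let $\beta_e=r_1(\omega_{2(g-e)+1})$, the image of the class of level $4e+1$. Modulo $2$ we have $\lambda(x^{1-n})/\lambda(x)=1+O(w^{n-1})$. So \eqref{for_r1} gives $\beta_e\equiv s^{e-1}ds/y$ modulo $2\Lambda$, and by saturation also modulo $2\Lambda^-$. Let us write a class $\sum c_eb_e$ as the polynomial $\sum c_eu^e$. Using the last congruence in \eqref{for_AB} we obtain
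\begin{equation}\label{for_beta}
\beta_e\equiv u^eA(u)\pmod{(2,u^{e+g+1})}.
\end{equation}
In particular the set attached to $r_1(D^-)$ contains $1,\dotsc,g$, and so by rotation it contains every $e$. We may thus identify $D^-$ with $H^1_{\dR}(C^-)$ by $r_1$.

Let $W\subseteq V^-$ be $G_\Q$-stable, with set $S$. In $H^1_{\dR}(C_0)$ the span of the $b_e$, $e\in S$, is cut out by an idempotent of $\Q_2[\mu_N]$, and $b_e$ is holomorphic exactly when $e\leq g$. So its slopes sum to $\#(S\cap[1,g])$. Allowing for the twist in Proposition \ref{prop_local}(2), the vanishing of \eqref{for_adm} gives
\begin{equation}\label{for_half}
\#(S\cap[1,g])=\tfrac12\,\#S.
\end{equation}

Let $F_e$ be the span of $\beta_e,\dotsc,\beta_g$, a step of the Hodge filtration of $D^-$. By \eqref{for_beta} it projects isomorphically onto the coordinates $e,\dotsc,g$. Hence
\begin{equation}\label{for_semi}
\dim(D(W)\cap F_e)\leq\#(S\cap[e,g])\qquad(1\leq e\leq g).
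\end{equation}
We claim that equality always holds. By \eqref{for_semi}, the positive levels of $W$ have sum at most $\sum_{e\in S,\,e\leq g}(4e+1)$, with equality only if \eqref{for_semi} is an equality for all $e$. The orthogonal $W^\perp$ in $V^-$ has the set $\{e:N-e\notin S\}$, and the negative levels of $W$ are the negatives of the positive levels omitted by $W^\perp$. So they have sum at most $-\sum_{N-e\in S,\,e\leq g}(4e+1)$. By \eqref{for_half}, the two bounds add up to
\begin{equation*}
4\Bigl(\sum_{e\in S}e-N\,\#\{e\in S:e>g\}\Bigr).
\end{equation*}
This is zero, because doubling permutes $S$. The levels of $W$ also sum to zero, and the claim follows.

Now let $e\in S$ with $e\leq g$. By the claim, $D(W)\cap F_e$ contains a vector whose coordinates $e,\dotsc,g$ are $(1,0,\dotsc,0)$. By \eqref{for_beta} this vector is integral and congruent to $u^ec(u)A(u)$ modulo $(2,u^{e+g+1})$, where $c$ is the truncation of $1/A$ at degree $g-e$. Both $c$ and $A$ are $1$ modulo $(2,u^{q/4})$, so $cA\equiv c+A-1$ modulo $(2,u^{g+1})$. The coefficient of $u^g$ here is $1$, since $A$ is monic of degree $g$ and $\deg c<g$. Therefore $e+g\in S$.

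Since $2(e+g)\equiv2e-1\pmod N$, we have shown that $j-1\in S$ for every even $j\in S$. Thus, on cyclic words, $S$ is closed under the replacements
\begin{equation*}
10\to01\qquad\textup{and}\qquad100\to011.
\end{equation*}
The first replacement is reversible within $S$. Indeed, once one digit $1$ has moved forward, each of the others can follow in turn, and the result is a rotation of the original word. So membership of $S$ depends only on the number of ones. By the second replacement, a nonempty $S$ consists of all nonconstant words with at least $k$ ones, for some $k\geq 1$. If $k\geq2$, then more than half of these words start with $1$, contrary to \eqref{for_half}. Hence $W=0$ or $W=V^-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_mod}]
For $n=3,4,6$ the formulas were recalled in Section \ref{sec_Intro}. Conversely, suppose that such a formula holds. By the Chebotarev density theorem and the linear independence of irreducible characters, every constituent of $V$ has dimension at most $2$. Theorem \ref{thm_main} gives a constituent of dimension at least $4$ when $n=5$ or $n\geq7$.
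\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_aut}]
Our systems are pure and have distinct Hodge--Tate weights. They are symplectic with odd multiplier for even $n$, and orthogonal with even multiplier for odd $n$. Patrikis and Taylor \cite[Thm.~2.1]{PT} prove that any finite collection of such systems splits into compatible systems over $\Q$, all of which become cuspidal automorphic over one totally real Galois field $F$. By Theorem \ref{thm_main} no further splitting can occur, and this proves the first statement.

The second statement is then a standard consequence of Brauer induction, as in \cite{BGHT}. Write the trivial character of $\mathrm{Gal}(F/\Q)$ as $\sum n_j\mathrm{Ind}\,\psi_j$, where $\psi_j$ is a character of a solvable subgroup $\mathrm{Gal}(F/F_j)$. By solvable descent the constituents are cuspidal over each $F_j$. So $L(s,V\otimes V^\vee)$ is a product of powers of Rankin--Selberg $L$-functions, twisted by the $\psi_j$.

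These functions are nonzero on $\mathrm{Re}\,s=1$. Distinct constituents have different Hodge--Tate weights, and each remains cuspidal over $F$. So a factor has a pole on that line, a simple one at $s=1$, only when it pairs a constituent with itself and $\psi_j$ is trivial. The $n_j$ with $\psi_j$ trivial sum to $1$. Hence the order of the pole is the number of constituents. The usual Tauberian theorem gives the limit, since the extra term in \eqref{for_trace} is $o(p^{(n-1)/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_full}]
Let $G\subseteq\mathrm{GO}_r$ be the Zariski closure of the image. Fontaine's functor is a fibre functor, so over $\C_2$ we may regard the Weil group action on $D^+$ as taking values in the Zariski closure of the image of $G_{\Q_2}$. We saw that $\chi_{-1}$ is not a product of the other $\chi_x$. So some element of inertia acts on $D^+$ as a reflection. Its root line is the $\chi_{-1}$-eigenline, which is Weil-stable.

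Let $G_1$ be the closed normal subgroup generated by the reflections in $G$. As $V^+$ is irreducible, it is an orthogonal sum of non-isomorphic irreducible $G_1$-modules spanned by root lines, and $G$ permutes these blocks. The Weil group fixes the block containing the line above. On a representation with finite image, the Weil group action is the Galois action itself. Applying this to the permutation representation on the blocks, we see that $G_{\Q_2}$ fixes a block. By the last assertion of Theorem \ref{thm_main}, there is only one block.

An irreducible subgroup of $\mathrm O_r$ generated by reflections is finite or Zariski dense (cf.\ \cite[\S4.4]{De}, \cite[Ch.~1]{Ka}). If $G_1$ were finite, the identity component of $G$ would centralize it and so be scalar. This is impossible because the Hodge--Tate weights are distinct. So $G\supseteq\mathrm O_r$. The multiplier has infinite order, and therefore $G=\mathrm{GO}_r$.
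\end{proof}

\section{Concluding Remarks}\label{sec_cr}

We have not treated $t=-1$ with $n$ even. There the involution $\iota$ is defined only over $\Q(i)$, in line with the vanishing result \cite[Cor.~1.8]{Mc}, and the critical points are themselves wildly ramified at $2$.

Theorem \ref{thm_main} concerns the $2$-adic representations. That is enough to show that the compatible systems and the motives are irreducible. By Corollary \ref{cor_aut} and \cite[Thm.~1.7]{PT}, the $\ell$-adic members are irreducible for a set of primes $\ell$ of positive density, but we have not proved this for every $\ell$.

We expect that $V^+$ and $V^-$ have full symplectic or orthogonal monodromy for all large $n$, and that they are automorphic over $\Q$ itself. Apart from Theorem \ref{thm_full}, we have proved neither statement.

\begin{thebibliography}{99}

\bibitem{A} S. Ahlgren, \emph{Gaussian hypergeometric series and combinatorial congruences}, in Symbolic Computation, Number Theory, Special Functions, Physics and Combinatorics, Kluwer, 2001.

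\bibitem{AO} S. Ahlgren and K. Ono, \emph{A Gaussian hypergeometric series evaluation and Ap\'ery number congruences}, J. Reine Angew. Math. \textbf{518} (2000).

\bibitem{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem{BKV} F. Binda, H. Kato and A. Vezzani, \emph{On the $p$-adic weight-monodromy conjecture for complete intersections in toric varieties}, arXiv:2207.00369.

\bibitem{CM} P. Chr\'etien and M. Matignon, \emph{Maximal monodromy in unequal characteristic}, arXiv:1110.1960.

\bibitem{C} R. Coleman, \emph{On the Frobenius matrices of Fermat curves}, in $p$-adic Analysis, Lecture Notes in Math. \textbf{1454}, Springer, 1990.

\bibitem{CN1} P. Colmez and W. Nizio{\l}, \emph{On $p$-adic comparison theorems for rigid analytic varieties, I}, M\"unster J. Math. \textbf{13} (2020).

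\bibitem{CN2} P. Colmez and W. Nizio{\l}, \emph{On the cohomology of $p$-adic analytic spaces, I: The basic comparison theorem}, J. Algebraic Geom. \textbf{34} (2025).

\bibitem{De} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem{FOP} S. Frechette, K. Ono and M. Papanikolas, \emph{Gaussian hypergeometric functions and traces of Hecke operators}, Int. Math. Res. Not. (2004).

\bibitem{GV} G. van der Geer and M. van der Vlugt, \emph{Reed--Muller codes and supersingular curves. I}, Compositio Math. \textbf{84} (1992).

\bibitem{GK} E. Gro{\ss}e-Kl\"onne, \emph{Frobenius and monodromy operators in rigid analysis, and Drinfel'd's symmetric space}, J. Algebraic Geom. \textbf{14} (2005).

\bibitem{Ka} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Stud. \textbf{124}, Princeton University Press, 1990.

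\bibitem{LM} C. Lehr and M. Matignon, \emph{Wild monodromy and automorphisms of curves}, Duke Math. J. \textbf{135} (2006).

\bibitem{LLT} W.-C. W. Li, L. Long and F.-T. Tu, \emph{A Whipple ${}_7F_6$ formula revisited}, arXiv:2103.08858.

\bibitem{Mc} D. McCarthy, \emph{Transformations of well-poised hypergeometric functions over finite fields}, Finite Fields Appl. \textbf{18} (2012); arXiv:1204.4377.

\bibitem{MP} D. McCarthy and M. Papanikolas, \emph{A finite field hypergeometric function associated to eigenvalues of a Siegel eigenform}, Int. J. Number Theory \textbf{11} (2015).

\bibitem{PT} S. Patrikis and R. Taylor, \emph{Automorphy and irreducibility of some $l$-adic representations}, Compos. Math. \textbf{151} (2015); arXiv:1307.1640.

\bibitem{R} D. P. Roberts, \emph{Hypergeometric motives and an unusual application of the Guinand--Weil--Mestre explicit formula}, in 2017 MATRIX Annals, Springer, 2019.

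\bibitem{RRV} D. P. Roberts and F. Rodriguez Villegas, \emph{Hypergeometric motives}, Notices Amer. Math. Soc. \textbf{69} (2022); arXiv:2109.00027.

\bibitem{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\end{thebibliography}

\end{document}
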